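# A short proof of the Buchstaber–Erokhovets construction of fullerenes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchstaber and Erokhovets proved that finitely many growth operations produce every fullerene from the dodecahedron, provided that intermediate polytopes may have one quadrangle or one heptagon. They gave three explicit systems of operations. We give a short self-contained proof of all three theorems. The only non-local ingredient is one count of pentagons in a disc. It replaces the structure theorems on 3-, 4- and 5-belts and the classification of two families of nanotubes.

## 1. Introduction

A *fullerene* is a simple 3-polytope whose facets are pentagons and hexagons. Polytopes are taken up to combinatorial equivalence, and $p_k$ is the number of $k$-gonal facets. A *patch* is a union of facets that is a disc. A *growth operation* replaces a patch by one with the same boundary and more facets.

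No finite set of growth operations generates all fullerenes while staying among fullerenes (Brinkmann, Graver and Justus [6]). An infinite set does (Hasheminezhad, Fleischner and McKay [7]). Buchstaber and Erokhovets [1] showed that a finite set suffices once one exceptional facet is allowed.

### The theorems

Let $\mathcal F$ be the set of fullerenes. Let $\mathcal F_{-1}$ and $\mathcal H$ be the sets of simple 3-polytopes whose facets are pentagons and hexagons except for one quadrangle or one heptagon, respectively. Let $\mathcal F_1\subset\mathcal H$ consist of the polytopes in which the heptagon is adjacent to a pentagon and one of the following holds:

- **(α)** the common edge of some two pentagons has one end on the heptagon and the other on a hexagon;
- **(β)** of any two adjacent pentagons, exactly one is adjacent to the heptagon.

The superscript IPR selects the polytopes without adjacent pentagons.

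An *$(s,k;m_1,m_2)$-truncation* draws a new edge across a $k$-gon, splitting it into an $(s+3)$-gon and a $(k-s+1)$-gon. The new edge joins the midpoints of the edges shared with an $m_1$-gon and an $m_2$-gon. For $s=1$ the number $k$ is omitted. Put

$$A_4=(2,6;5,5),\quad A_5=(2,6;5,6),\quad A_6=(2,7;5,5),\quad A_7=(2,7;5,6).$$

The composite operations $A_1,A_2,A_3$ and $B_1,\dots,B_5$ are given in [1] by pictures. In Sections 5 and 6 we specify them by the edge contractions that undo them. The dodecahedron is excluded in all numbered items below.

**Theorem A.** *Every polytope in $\mathcal F_{-1}\cup\mathcal F\cup\mathcal F_1$ is obtained from the dodecahedron, within this family, by $p_6+2p_7-p_4$ truncations of the seven kinds $(1;4,5)$, $(1;5,5)$, $(2,6;4,5)$, $A_4,\dots,A_7$. More precisely:*

1. *a polytope in $\mathcal F_{-1}$ arises from $\mathcal F$ by $(1;5,5)$, or from $\mathcal F_{-1}$ by $(1;4,5)$;*
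2. *a polytope in $\mathcal F_1$ arises from $\mathcal F$ by $A_5$, or from $\mathcal F_1$ by $A_7$;*
3. *a polytope in $\mathcal F$ arises from $\mathcal F$ by $A_4$, from $\mathcal F_{-1}$ by $(2,6;4,5)$, or from $\mathcal F_1$ by $A_6$.*

**Theorem B.** *Every polytope in $\mathcal F\cup\mathcal F_1$ is obtained from the dodecahedron, within this family, by $A_1,\dots,A_7$. More precisely:*

1. *a polytope in $\mathcal F\setminus\mathcal F^{IPR}$ arises from $\mathcal F$ by one of $A_1,\dots,A_4$;*
2. *a polytope in $\mathcal F^{IPR}$ arises from $\mathcal F_1$ by $A_6$;*
3. *a polytope in $\mathcal F_1$ arises from $\mathcal F$ by $A_5$, or from $\mathcal F_1$ by $A_7$.*

*The operations $A_1,A_2,A_3$ are compositions of $(1;4,5)$-, $(1;5,5)$- and $(2,6;4,5)$-truncations.*

**Theorem C.** *Every polytope in $\mathcal F\cup\mathcal F_1^{IPR}$ is obtained from the dodecahedron, within this family, by $A_1,\dots,A_4,A_6,A_7,B_1,\dots,B_5$. More precisely, in addition to Theorem B(1):*

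1. *a polytope in $\mathcal F^{IPR}$ arises from $\mathcal F$ by $B_1$ or $B_3$, or from $\mathcal F_1^{IPR}$ by $A_6$;*
2. *a polytope in $\mathcal F_1^{IPR}$ arises from $\mathcal F$ by $B_2$, $B_4$ or $B_5$, or from $\mathcal F_1^{IPR}$ by $A_7$.*

*The operations $B_i$ are compositions of $A_5,A_6,A_7$.*

In all three theorems, every step is a growth operation from a fixed finite list (Section 7).

Each operation increases the number of facets, so by induction it suffices to prove the numbered items and exhibit the compositions. The count in Theorem A holds because a truncation adds one facet, and Euler's formula gives $12+p_6+2p_7-p_4$ facets.

### Previous proofs and what is new

Theorem A is proved in [2, 3] and quoted in [1]. Theorems B and C are proved in [1]. Later papers [4, 5] develop the theory of belts further and prove a variant: every fullerene other than the dodecahedron and the $(5,0)$-nanotubes arises from $C_{24}$ by $A_4,\dots,A_7$. We do not treat that variant.

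We know of no proof of Theorems A–C shorter than the original one. That proof uses three structure theorems, on 3-, 4- and 5-belts of facets (for fullerenes see also [9, 10, 11]). It also classifies the fullerenes containing either of two caps, $C_1$ and $C_2$, of six pentagons.

Our contribution is a proof that needs none of these five results.

- **Belts.** A disc lemma with a one-step descent (Lemma 1) supplies all the connectivity we need. A separating cycle of length at most 4 would need seven pentagons on each side, and there are at most thirteen.
- **Caps.** The cap $C_1$ is handled by the same lemma. The cap $C_2$ needs no global argument, because a pentagon in one of its three notches creates a copy of $C_1$.
- **Heptagons.** All cases involving a heptagon or isolated pentagons are read from one nine-vertex diagram.

The families, the operations, the four configurations of Section 5, and the idea of moving a pentagon–heptagon pair are due to Buchstaber and Erokhovets. Peeling layers off a disc is a familiar device [2, 10], and Lemma 1 is close to small cases of the boundary estimates in [8]. We use no result from these papers. Apart from elementary plane topology, we use only Euler's formula and Steinitz's theorem.

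## 2. The dual language

By Steinitz's theorem [12], the duals of simple 3-polytopes are exactly the simplicial triangulations of the sphere. We work with these triangulations and keep the names of the families. The dodecahedron becomes the icosahedron.

A *$k$-vertex* is a vertex of degree $k$. By Euler's formula, members of $\mathcal F_{-1}$, $\mathcal F$ and $\mathcal H$ have respectively 10, 12 and 13 vertices of degree 5. *Triangle* always means a face. The *ring* of a vertex is the cycle of its neighbours.

An edge $uv$ lies in two triangles $uvx$ and $uvy$, and we call $x,y$ its *apexes*. Its *type* lists the degrees of its ends and then those of its apexes. Thus an edge of type $56/67$ has ends of degrees 5, 6 and apexes of degrees 6, 7. A *55-edge* joins two 5-vertices. Condition (α) says that there is an edge of type $55/67$.

We write
$$u\to v\ (x,y)$$
for the contraction of an edge $uv$ with apexes $x,y$, the merged vertex being named $v$. The merged vertex has degree $\deg u+\deg v-4$, each apex loses one neighbour, and all other degrees are unchanged.

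If there are more than four vertices and every 3-cycle through $uv$ is a triangle, then no multiple edge arises and the result is again a triangulation. We then call the contraction *legal*. Legal contractions are the inverses of truncations:

| truncation | type of the contracted edge | effect of the contraction |
|---|---|---|
| $(1;4,5)$ | $4{*}/56$ | $\mathcal F_{-1}\to\mathcal F_{-1}$ |
| $(1;5,5)$ | $4{*}/66$ | $\mathcal F_{-1}\to\mathcal F$ |
| $(2,6;4,5)$ | $55/56$ | $\mathcal F\to\mathcal F_{-1}$ |
| $A_4$ | $55/66$ | $\mathcal F\to\mathcal F$ |
| $A_5$ | $55/67$ | $\mathcal H\to\mathcal F$ |
| $A_6$ | $56/66$ | $\mathcal F\to\mathcal H$ |
| $A_7$ | $56/67$ | $\mathcal H\to\mathcal H$ |

Here $*$ stands for 5 or 6.

## 3. The disc lemma

Let $D$ be a triangulated disc with boundary cycle $C=v_1\dots v_\ell$ and $n$ interior vertices, **all of degree at least 5**. Let $m$ be the number of interior 5-vertices. For $v\in C$, let $t(v)$ be the number of triangles of $D$ at $v$. By Euler's formula $D$ has $\ell+2n-2$ triangles, and counting their corners gives

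$$m\ \ge \sum_{v\text{ interior}}(6-\deg v)\ =\ 6+\sum_{v\in C}\bigl(t(v)-3\bigr).\tag{1}$$

**Peeling.** Suppose that $\ell\le5$, that $C$ has no chord in $D$, and that $t=3$ everywhere on $C$. Let $w_i$ be the apex of $v_iv_{i+1}$ in $D$, which is an interior vertex. The vertices $w_{i-1},v_i,v_{i+1},w_{i+1}$ are consecutive on the ring of $w_i$, so $w_{i-1},w_i,w_{i+1}$ are distinct. As $\ell\le5$, all the $w_i$ are distinct. Hence deleting $C$ leaves a disc bounded by $w_1\dots w_\ell$, in which $w_i$ lies in $\deg w_i-3\ge2$ triangles.

**Lemma 1.**

(a) *If $\ell\le4$ and $n\ge1$, then $m\ge7$.*

(b) *If $\ell=5$ and $n\ge2$, then $m\ge6$.*

*Proof.* Take a counterexample to either statement with the fewest triangles. Passing to a subdisc does not increase $m$.

A chord would cut $D$ into two discs of boundary length at most 4, and one of them would be a smaller counterexample to (a). So there is no chord, and $t\ge2$ on $C$.

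Suppose $t(v)=2$. Deleting $v$ leaves a disc with the same $\ell$ and with $n-1$ interior vertices. By minimality, $n=1$ in case (a) and $n=2$ in case (b). So $D$ has at most 4 or 7 triangles, respectively. But one interior vertex requires 5 triangles, and two require at least $5+5-2=8$.

Thus $t\ge3$ on $C$, and (1) gives $m\ge6$. So we are in case (a), with $m=6$ and $t=3$ everywhere. Peel off $C$. The remaining disc has an interior vertex, because a triangulated polygon without one has a vertex lying in only one triangle. It is therefore a smaller counterexample. ∎

**Corollary 2.**

(i) *In a member of $\mathcal F\cup\mathcal H$, every 3-cycle is a triangle and every 4-cycle has a chord. In particular, rings have no chords.*

(ii) *In a member of $\mathcal F_{-1}$, every 3-cycle through the 4-vertex is a triangle, and the 4-vertex has a neighbour of degree 6.*

(iii) *In a member of $\mathcal F$, a chordless 5-cycle through a 5-vertex is a ring.*

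*Proof.* There are fewer than $7+7$ vertices of degree 5. By Lemma 1(a), a cycle of length at most 4 therefore has a side without interior vertices, provided that it passes through the 4-vertex if there is one. This gives (i) and the first claim of (ii).

If the ring of the 4-vertex consisted of 5-vertices, the disc outside it would have $m=10-4=6$, contrary to Lemma 1(a).

In (iii), one side of the cycle has $m\le5$, hence $n\le1$. As there is no chord, $n=1$, and the interior vertex is adjacent to the whole cycle. ∎

Every contraction below is made in a member of $\mathcal F\cup\mathcal H$, or at the 4-vertex of a member of $\mathcal F_{-1}$. **By Corollary 2, all of them are legal.**

## 4. One diagram, and the proof of Theorem A

Let $T\in\mathcal F\cup\mathcal H$. Suppose a 5-vertex $p$ has ring $(h,a,b,c,e)$, where $a$ and $b$ are 6-vertices. Suppose also that $h$ is the 7-vertex if $T\in\mathcal H$, and a 6-vertex if $T\in\mathcal F$. Write the ring of $b$ as $(p,a,u,v,w,c)$, and let $y$ be the apex of $vw$ other than $b$. We call this a *diagram*. The vertex $e$ is not drawn.

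```
  h-----a-----u
   \   / \   / \
    \ /   \ /   \
     p-----b-----v
      \   / \   / \
       \ /   \ /   \
        c-----w-----y
```

**(∗)** *The nine vertices shown are distinct, and $h$ is adjacent to none of $b,c,u,v,w$.*

Indeed, the rings of $p$ and $a$ have no chords, so $h$ is not adjacent to $b$, $c$ or $u$. In particular $h$ is not on the ring of $b$. An edge $hv$ or $hw$ would give a chordless 4-cycle $hpbv$ or $hpbw$. Finally, $y$ is adjacent to both $v$ and $w$, so it is neither $h$ nor on the chordless ring of $b$.

The contraction $p\to a\ (b,h)$ undoes $A_6$ if $T\in\mathcal F$, and $A_7$ if $T\in\mathcal H$. Denote its result by $T'$. Then $T'\in\mathcal H$, and its 7-vertex $a$ is adjacent to the 5-vertex $b$.

**Lemma 3.** *Suppose that $T\in\mathcal F^{IPR}$, or that $T\in\mathcal F_1$ satisfies (β). Then $T$ contains a diagram with $T'\in\mathcal F_1$.*

*Proof.* Suppose first that $T$ has no 55-edge. Then any 5-vertex $p$, chosen adjacent to the 7-vertex if there is one, gives a diagram. The 5-vertices of $T'$ form two independent sets: the old ones, and the new ones (namely $b$, and also $h$ if $T\in\mathcal F$). The new ones are adjacent to $a$. So every 55-edge of $T'$ has at least one end adjacent to $a$.

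If (β) fails in $T'$, some 55-edge has both ends adjacent to $a$. Then $a$ is one of its apexes, by Corollary 2(i). The other apex is not a 5-vertex, since two independent sets cannot cover a triangle. So (α) holds.

Now suppose that $T$ has a 55-edge, so that $T\in\mathcal F_1$, with 7-vertex $h$. By (β) we can name this edge $pc$, with $p$ adjacent to $h$ and $c$ not. The ring of $p$ then has the form $(h,a,b,c,e)$. Both ends of $pa$ are adjacent to $h$, and neither end of $bc$ is. So $a$ and $b$ are 6-vertices by (β), and we have a diagram. By (∗), neither end of $cw$ is adjacent to $h$, so $w$ is a 6-vertex too. In $T'$ the edge $bc$ has apexes $w,a$ and type $55/67$. So (α) holds. ∎

**Proof of Theorem A and of Theorem B(2), (3).**

If $T\in\mathcal F_{-1}$, the 4-vertex has a neighbour of degree 6. Contract an edge at the 4-vertex that has this neighbour as an apex. Its type is $4{*}/56$ or $4{*}/66$.

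If $T\in\mathcal F_1$ satisfies (α), contract an edge of type $55/67$. If it satisfies (β), or if $T\in\mathcal F^{IPR}$, apply Lemma 3.

Finally, let $T\in\mathcal F$ have a 55-edge. If some 55-edge has an apex of degree 6, contract it; its type is $55/56$ or $55/66$. Otherwise the triangles with three 5-vertices form a nonempty set closed under crossing edges. Then all degrees are 5, and $T$ is the icosahedron. ∎

## 5. Adjacent pentagons: the proof of Theorem B(1)

Let $T\in\mathcal F$ have a 55-edge and not be the icosahedron. If some edge has type $55/66$, contracting it undoes $A_4$. Assume there is no such edge.

**Case 1: some 5-vertex $o$ has a ring $a_1\dots a_5$ of 5-vertices** (the cap $C_1$).

Peeling the disc outside this ring gives a cycle $b_1\dots b_5$, where $b_i$ is the outer apex of $a_ia_{i+1}$. Suppose that $s\ge1$ of the $b_i$ are 5-vertices. The disc beyond them has $m=6-s$, so $1\le m\le5$. By Lemma 1(b) it has exactly one interior vertex, and $T$ is the icosahedron.

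So all the $b_i$ are 6-vertices. The operation $A_1$, which inserts a belt of five hexagons, is undone by

$$a_2\to a_1\ (o,b_1),\quad o\to a_3\ (a_4,a_1),\quad a_4\to a_3\ (a_5,b_3),\quad a_5\to a_1\ (a_3,b_5),\quad a_3\to a_1\ (b_2,b_4).$$

In this list and the next two, the first contraction has type $55/56$, the last has type $4{*}/66$, and any others have type $4{*}/56$. At each step but the last, the first apex listed becomes the 4-vertex, and the next step absorbs it. Thus the result lies in $\mathcal F$, and the operation is a composition of the required truncations.

**Now assume that Case 1 does not occur.** Every 55-edge lies in a triangle $a_1a_2a_3$ of 5-vertices. For any such triangle, and for $\{i,j,k\}=\{1,2,3\}$, let $x_i$ be the outer apex of $a_ja_k$, and write the ring of $a_i$ as

$$(a_j,\ a_k,\ x_j,\ y_i,\ x_k).$$

The ring of $a_j$ has no chord, so $a_i$ is adjacent to neither $x_i$ nor $y_j$. Hence the six vertices $x_i,y_i$ have different sets of neighbours in the triangle, and all nine vertices are distinct. Moreover,

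$$\deg x_j=\deg x_k\quad\Longrightarrow\quad\deg y_i=6.\tag{2}$$

Indeed, suppose $\deg y_i=5$. If $x_j,x_k$ are 5-vertices, Case 1 occurs at $a_i$. If they are 6-vertices, $a_iy_i$ has type $55/66$.

**Case 2: for some such triangle, $x_1,x_2,x_3$ are 5-vertices** (the cap $C_2$).

By (2), all the $y_i$ are 6-vertices. The operation $A_2$, which inserts three hexagons next to the cap, is undone by

$$a_1\to x_2\ (a_3,y_1),\quad a_3\to x_1\ (a_2,y_3),\quad a_2\to x_3\ (x_2,y_2).$$

**Case 3: for some such triangle and some $i$, both $x_i$ and $y_i$ are 6-vertices.**

Say $i=1$. The operation $A_3$ is undone by

$$a_3\to a_2\ (a_1,x_1),\quad a_1\to x_2\ (a_2,y_1).$$

**Case 2 or Case 3 must occur.** Suppose neither does. Take a triangle of 5-vertices and number it so that $\deg x_2=\deg x_3$. Then $\deg y_1=6$ by (2). Excluding Case 3 gives $\deg x_1=5$. Excluding Case 2 gives $\deg x_2=\deg x_3=6$. Excluding Case 3 again gives $\deg y_2=\deg y_3=5$. But now $x_1a_2a_3$ is a triangle of 5-vertices whose outer apexes $a_1,y_2,y_3$ are 5-vertices. This is Case 2, a contradiction. ∎

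## 6. Isolated pentagons: the proof of Theorem C

Let $T\in\mathcal F^{IPR}\cup\mathcal F_1^{IPR}$ and consider a diagram in $T$. If one of $u,v,w$ is a 5-vertex, follow $p\to a\ (b,h)$ by the contractions in the corresponding row below. The operations $B_i$ are the inverses of the resulting sequences.

| condition in $T$ | further contractions | $\deg h=6$ | $\deg h=7$ |
|---|---|---|---|
| $\deg u=5$ | $b\to u\ (v,a)$ | $B_1$ | $B_2$ |
| $\deg v=5$ | $b\to c\ (w,a)$, then $w\to v\ (y,c)$ | $B_3$ | $B_4$ |
| $\deg w=5$, $\deg u=6$ | $b\to u\ (v,a)$, then $v\to w\ (y,u)$ | not needed | $B_5$ |

In $T$, every neighbour of a 5-vertex has degree 6, except possibly $h$. So in each row the last contraction has type $55/67$, and the one listed before it, if any, has type $56/67$. Hence the result lies in $\mathcal F$, and each $B_i$ is a composition of $A_5,A_6,A_7$.

Let $T\in\mathcal F_1^{IPR}$, and take any diagram. If no row applies, then $u,v,w,c$ are 6-vertices. The only new 5-vertex of $T'$ is $b$, and it has no neighbour of degree 5. So $T'\in\mathcal F_1^{IPR}$, and $T$ arises from $T'$ by $A_7$.

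Let $T\in\mathcal F^{IPR}$. Suppose two 5-vertices have a common neighbour. Choose the diagram with $p$ one of them and $b$ the common neighbour. The other is $u$, $v$ or $w$. Reversing the direction of the ring of $p$ if necessary, we may assume it is $u$ or $v$. So $T$ arises from $\mathcal F$ by $B_1$ or $B_3$.

If no two 5-vertices have a common neighbour, take any diagram. The new 5-vertices $b,h$ of $T'$ have no neighbours of degree 5. So $T'\in\mathcal F_1^{IPR}$, and $T$ arises from $T'$ by $A_6$. ∎

## 7. The steps are growth operations

Consider any of the reductions above, with result $Q$. Let $S$ be the set of vertices of $Q$ that occur in it as ends or apexes. The truncations that reverse the reduction take place inside the union of the facets dual to $S$, and they subdivide no boundary edge of that union.

We show that this union is a disc. It has at most six facets, each with at most seven sides, and at most five truncations are made. So only finitely many growth operations occur.

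It suffices to show that $S$ induces in $Q$ a path or the graph of a triangulated subdisc.

**A single contraction $u\to v\ (x,y)$.** Take $u$ to be the 4-vertex if there is one. An edge $xy$ would make $uxy$ a triangle by Corollary 2, forcing $\deg u=3$. So $x,v,y$ is an induced path.

**$A_1$ and $A_2$.** Here $S$ is a vertex with its ring, or a triangle with its three outer apexes. There are no further edges, because rings in $Q$ have no chords.

**The other operations.** Here $Q\in\mathcal F$, and $S$ is the vertex set of a path:

| $A_3$ | $B_1,B_2$ | $B_3,B_4$ | $B_5$ |
|---|---|---|---|
| $x_1,a_2,x_2,y_1$ | $h,a,u,v$ | $h,a,c,v,y$ | $h,a,u,w,y$ |

Vertices two apart on these paths are not adjacent. The last such pair consists of the apexes of the last contraction, which we have just treated. For the other pairs, look in $T$: use the chordless ring of $a_3$ for $A_3$, and use (∗) and the chordless ring of $b$ for the $B_i$.

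Vertices three apart are then not adjacent, since every 4-cycle has a chord.

Finally, an edge $hy$ would close a chordless 5-cycle through the 5-vertex $y$ of $Q$. By Corollary 2(iii) this cycle would be a ring. The third and fifth vertices of the path would then be two apart on the ring of the fourth. But the fourth vertex arose by contracting a 55-edge with exactly these apexes, so they are opposite on its ring of length 6. Hence all the paths are induced. ∎
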